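\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,total={5.8in,9in}]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\LL}{\mathfrak L}
\newcommand{\HH}{\mathfrak H}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fm}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ho}{\mathbin{\hat\otimes}}
\newcommand{\hS}{\widehat S}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Om}[1]{\Omega[\Delta^{#1}]}
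\newcommand{\Lie}{\mathbf{Lie}(A/k)}
\newcommand{\cT}[1]{\mathbf{cLie}^{\mathrm{Tate}}_{#1}}
\newcommand{\cN}[1]{\mathbf{cLie}^{\mathrm{norm}}_{#1}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\curv}{curv}

\title{Lie algebroids are curved Lie algebras\\ without finiteness conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Calaque, Campos and Nuiten identified Lie algebroids over a smooth or finitely presented cofibrant cdga with normalized curved Lie algebras over its de Rham algebra. We extend this equivalence to every cofibrant cdga in characteristic zero, by allowing curved Lie algebras on Tate modules. We also prove that the original statement holds if and only if the cotangent complex is perfect.
\end{abstract}

\tableofcontents

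\section{Introduction}

In characteristic zero, the formal neighbourhood of a point in a moduli space is described by a dg-Lie algebra \cite{DAGX,Pri}. When the point is replaced by an affine derived scheme $X=\operatorname{Spec}(A)$, there are two descriptions of a formal thickening of $X$. Seen as a quotient of $X$, it gives a Lie algebroid over $A$ \cite{NuiK}. Seen as a family of unpointed formal spaces over the de Rham stack of $X$, it gives a curved Lie algebra over the Hodge-completed de Rham algebra $\dR(A)$, that is, an $L_\infty$-space in the sense of Costello \cite{Cos}.

Grady and Gwilliam \cite{GG} attached an $L_\infty$-space to every Lie algebroid on a manifold. Calaque, Campos and Nuiten \cite[Theorem 5.1]{CCN} then proved that the two descriptions agree. If $A$ is smooth, or cofibrant and locally of finite presentation, they construct an equivalence of $\infty$-categories
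\begin{equation}\label{eq:ccn}
\Lie\simeq \cN{\dR(A)}.
\end{equation}
On the right are the \emph{normalized} curved $L_\infty$-algebras: those of the form $\dR(A)\ho_A\fn$, with $\fn$ a cofibrant $A$-module in filtration weight $0$. Related results for dg manifolds and bundles of finite rank are due to Cattaneo and Jiang \cite{CJ,Jia}.

In all these works the tangent module $T_A$ is finitely generated and projective. This excludes arc spaces, and also every affine variety that is not a local complete intersection, because its cofibrant models have infinitely many generators. Such varieties are allowed in \cite{Fu,BMN}, but there Lie algebroids are compared with foliations and formal moduli problems. The purpose of this paper is to compare them with curved Lie algebras for arbitrary $A$.

The difficulty can be seen for the zero Lie algebroid over $A=k[x_1,x_2,\dots]$. Its curved Lie algebra should have $\fn=T_A[-1]$ and curvature $\sum_i dx_i\otimes\partial_i$. This sum does not lie in $\Omega^1_A\otimes_AT_A$, but it converges for the product topology on $T_A$. For a general Lie algebroid, $\fn$ should be the fibre of the anchor, which then has a discrete part and a part with a product topology. Such objects are the \emph{Tate modules} of Drinfeld \cite{Dri}. We therefore consider the $\infty$-category $\cT{\dR(A)}$ of curved $L_\infty$-algebras $\dR(A)\ho_A\fn$ with continuous brackets, where $\fn$ is a Tate module. It contains $\cN{\dR(A)}$ as a full subcategory. The leading term of the curvature is a map $\theta\colon T_A\to\fn[1]$.

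\begin{introtheorem}[See Theorem \ref{thm:main}]\label{i:main}
Let $k$ be a field of characteristic zero and let $A$ be any cofibrant cdga over $k$, or a smooth algebra. There is a fully faithful left adjoint functor
\[
\curv\colon\Lie\longrightarrow\cT{\dR(A)}.
\]
Its essential image consists of the curved algebras for which the fibre of $\theta\colon T_A\to\fn[1]$ is continuously homotopy equivalent to a cofibrant $A$-module with the discrete topology.
\end{introtheorem}

Every cdga has a cofibrant model, so no condition on the homotopy type of $A$ remains. The next result determines the exact range of \eqref{eq:ccn}, and shows that outside this range the target has to change.

\begin{introtheorem}[See Theorem \ref{thm:sharp}]\label{i:sharp}
If the cotangent complex $\mathbb L_A$ is perfect, then $\curv$ induces an equivalence $\Lie\simeq\cN{\dR(A)}$. If it is not, then $\cN{\dR(A)}$ has no initial object, and there is no equivalence at all between these two $\infty$-categories.
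\end{introtheorem}

For example, \eqref{eq:ccn} holds for function fields, and it holds for an affine variety exactly when that variety is a local complete intersection. For the other varieties, the topology in Theorem \ref{i:main} is only a tool in the proof. One can keep the curved algebras and $\infty$-morphisms of \cite{CCN}, provided the underlying modules are no longer required to be projective or normalized.

\begin{introtheorem}[See Theorem \ref{thm:plain}]\label{i:plain}
Every countably generated $k$-algebra has a cofibrant model $A$ for which $\curv$ remains fully faithful when all topologies other than the Hodge filtration are forgotten.
\end{introtheorem}

\subsection*{Outline and main results}

In \cite{CCN}, the anchor of a fibrant Lie algebroid is split and $T_A$ is then dualized. Neither step is available here: when $\Omega^1_A$ is not finitely generated, no map from a discrete module onto $T_A$ has a continuous section. Instead, we characterize $\curv$ by a universal property.

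\medskip
$\rhd$ \textbf{Section \ref{sec:tate}} places Lie algebroids and curved algebras in a single simplicial category of topological Chevalley--Eilenberg algebras, whose objects we call Tate algebroids.

\medskip
$\rhd$ \textbf{Section \ref{sec:homotopy}} studies the mapping spaces of this category. Its main result, Proposition \ref{prop:factor}, replaces any Tate algebroid by a weakly equivalent curved algebra.

\medskip
$\rhd$ \textbf{Section \ref{sec:main}} proves Theorems \ref{i:main} and \ref{i:sharp}, together with a relative version. A special case of the latter is the following.

\begin{introtheorem}[See Theorem \ref{thm:relative}]
Let $\ft$ be an $L_\infty$-algebroid of any rank that is cofibrant as an $A$-module, and give its Chevalley--Eilenberg algebra $C^*(\ft)$ the topology of pointwise convergence. Then $\Lie_{/\ft}\simeq\cN{C^*(\ft)}$.
\end{introtheorem}

This removes the finiteness hypothesis from \cite[Theorem 5.2]{CCN} for uncurved algebroids and the Hodge filtration. We do not treat the curved algebroids and general filtrations that also appear there.

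\medskip
$\rhd$ \textbf{Section \ref{sec:examples}} computes $\curv$ by Taylor expansion, gives examples, and proves Theorem \ref{i:plain}.

\subsection*{Notations and conventions}

The field $k$ has characteristic zero. Gradings are cohomological, and limits are taken in graded objects. The symbol $\pm$ denotes a Koszul sign. The words ``free'' and ``projective'' ignore differentials. We write $\Om n$ for the polynomial forms on the $n$-simplex, and we identify a category enriched in Kan complexes with its coherent nerve.

Throughout, $A$ is a cdga such that
\begin{equation}\label{eq:standing}
\text{$\Omega^1_A$ is a cofibrant $A$-module and $\mathbb L_A\to\Omega^1_A$ is a quasi-isomorphism.}
\end{equation}
This holds for all cofibrant cdgas, all smooth algebras and all field extensions of $k$. We use the definitions of \cite{CCN} for $L_\infty$-algebroids, curved $L_\infty$-algebras and their $\infty$-morphisms. In particular, anchors are strict. Numbered references to \cite{CCN} follow the arXiv version.

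\section{Tate algebroids and curved Tate algebras}\label{sec:tate}

In this section we describe both sides of the comparison by complete topological cdgas. In finite rank such descriptions are standard; see \cite[Section 5.1]{CCN} and \cite{CJ}. For other uses of Tate modules in derived geometry, see \cite{Hen}.

\subsection{Recollections on Tate modules}

A \emph{complete module} is a linearly topologized graded $A$-module with $M=\lim M/U$, where $U$ runs over the open graded submodules. We put $M\ho_AM'=\lim M/U\otimes_AM'/U'$ and write $\Hom^c$ for continuous $A$-linear maps. Objects with no specified topology are discrete. If $Q$ is projective, then $Q^\vee=\Hom_A(Q,A)$ carries the topology of pointwise convergence. This applies in particular to $T_A=(\Omega^1_A)^\vee$.

\begin{definition}[cf.\ \cite{Dri}]
A \emph{Tate module} is a topological direct summand of $P\oplus Q^\vee$, with $P$ and $Q$ free. Equivalently, it is a summand of $A\ho_kW$ for a Tate vector space $W=W_1\oplus W_2^\vee$. A \emph{Tate complex} is a Tate module with a continuous differential that makes it a dg-$A$-module.
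\end{definition}

The functor $N\mapsto N^\vee=\Hom^c(N,A)$ sends $P\oplus Q^\vee$ to $P^\vee\oplus Q$. It is a duality on Tate modules and on Tate complexes. For every complete module $M$,
\begin{equation}\label{eq:hom}
\Hom^c(N^\vee,M)\cong M\ho_AN .
\end{equation}
Indeed, it suffices to check this for $M$ discrete and $N=P$ or $N=Q^\vee$, where it is immediate.

Maps and homotopies of Tate complexes are always continuous. Their homotopy category is triangulated, and the cofibrant $A$-modules span a full subcategory equivalent to the derived category $D(A)$. We call a Tate complex \emph{essentially discrete} if it is homotopy equivalent to a cofibrant $A$-module. Since idempotents split in $D(A)$, these complexes form a thick subcategory.

\begin{lemma}\label{lem:perfect}
If $P$ is a cofibrant $A$-module, every continuous chain map $P^\vee\to\Omega^1_A$ factors through a perfect module. Moreover, $T_A$ is essentially discrete if and only if $\mathbb L_A$ is perfect.
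\end{lemma}
\begin{proof}
Since $P$ is a retract of a cell module, we may assume that it is one. A continuous map from $P^\vee$ to a discrete module vanishes on the annihilator of finitely many cells. These lie in a finite cell submodule $P_0$, and the map factors through $P_0^\vee$.

If $T_A\simeq P$, then $P^\vee\simeq\Omega^1_A$, so $\Omega_A^1$ is a homotopy retract of a perfect module. Conversely, if $\Omega^1_A$ is a homotopy retract of a finite cell module $P_0$, then $T_A$ is a homotopy retract of the finite cell module $P_0^\vee$.
\end{proof}

For a Tate module $N$, put
\[
S^p(N)=\big((N^\vee[-1])^{\ho_A p}\big)_{\Sigma_p},\qquad \hS(N)=\prod_{p\ge0}S^p(N),\qquad F^p=\prod_{q\geq p}S^q(N).
\]
With the product topology, $\hS(N)$ is a complete graded-commutative algebra, and $\hS(N\oplus N')=\hS(N)\ho_A\hS(N')$. We call the elements of $S^1(N)$ \emph{generators}.

Let $R$ be a complete graded-commutative $A$-algebra with a basis of open ideals, and let $I$ be a closed ideal that is nilpotent modulo each of them. Then continuous $A$-algebra maps $\hS(N)\to R$ sending $F^1$ into $I$ correspond to elements of degree $0$ in $\Hom^c(S^1(N),I)$. In the same way, continuous $A$-linear derivations can be prescribed freely on generators.

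Evaluation embeds $S^p(N)$ in $\Hom_A(\Sym^p_A(N[1]),A)$, as one sees in a basis. For discrete $N$ this embedding is an isomorphism, with the topology of pointwise convergence on the right.

\subsection{Tate algebroids}

\begin{definition}
A \emph{Tate algebroid} is a Tate module $\LL$ with a continuous $k$-linear derivation $D$ of degree $1$ on $C^*(\LL)=\hS(\LL)$, such that
\[
D^2=0,\qquad D(F^1)\subseteq F^1,\qquad Da-d_Aa\in S^1(\LL)\quad\text{for } a\in A.
\]
A \emph{morphism} $f\colon\LL\to\HH$ is a continuous $A$-linear map of cdgas $f^*\colon C^*(\HH)\to C^*(\LL)$ that preserves $F^1$. It is \emph{strict} if it sends generators to generators.
\end{definition}

Both $D$ and $f^*$ preserve every $F^p$. By passing to $\Gr^1$ and dualizing, we see that $\LL$ is a Tate complex and that $f$ induces a chain map $\LL\to\HH$, its \emph{linear part}. We call $f$ a \emph{weak equivalence} if its linear part is a homotopy equivalence of Tate complexes.

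\begin{example}
The algebra $\hS(T_A)$ is $\dR(A)$ with the Hodge topology, and $D=d_A+d_{\dR}$ makes $T_A$ a Tate algebroid. It is terminal: the only morphism $\LL\to T_A$ is given by $d_{\dR}a\mapsto Da-d_Aa$. This morphism is strict.
\end{example}

Let $\ft$ be a Tate algebroid and put $B=C^*(\ft)$. The Tate algebroids over $\ft$ form a simplicial category, with
\[
\Map_\ft(\LL,\HH)_n=\big\{\text{continuous maps of $B$-cdgas } C^*(\HH)\to C^*(\LL)\ho_k\Om n\text{ preserving }F^1\big\}.
\]
For $\ft=T_A$ we omit the subscript. In that case $B$-linearity follows from $A$-linearity.

\begin{lemma}\label{lem:dictionary}
\begin{enumerate}
\item A Tate algebroid $\LL$ induces an $L_\infty$-algebroid structure on its underlying module $|\LL|$. On a discrete projective module, this is a bijection between the two kinds of structure.
\item If $\LL$ is discrete, the morphisms $\LL\to\HH$ are the $\infty$-morphisms $\LL\rightsquigarrow|\HH|$. If $\HH$ is discrete as well, then $\Map(\LL,\HH)_n$ is the set of $\infty$-morphisms from $\LL$ to
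\[
\HH\boxtimes\Om n=(\HH\otimes\Om n)\times_{T_A\otimes\Om n}T_A .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Recall the Chevalley--Eilenberg formula, in which $\sigma$ runs over unshuffles:
\begin{equation}\label{eq:CE}
\begin{split}
(D\alpha)(v_1,\dots,v_p)={}&d_A\big(\alpha(v_1,\dots,v_p)\big)+\sum_i\pm\rho(v_i)\big(\alpha(\dots,\widehat{v_i},\dots)\big)\\
&-\sum_{q,\sigma}\pm\alpha\big(\ell_q(v_{\sigma(1)},\dots,v_{\sigma(q)}),v_{\sigma(q+1)},\dots,v_{\sigma(p)}\big).
\end{split}
\end{equation}
Given $D$, the case $\alpha\in A$ defines $\rho$. The case of a generator $\alpha=\lambda$ prescribes $\lambda(\ell_p(v_1,\dots,v_p))$. The prescribed value is continuous in $\lambda$, and it is $A$-linear in $\lambda$ by the Leibniz rule for $D(a\lambda)$. It therefore defines an element of $\LL^{\vee\vee}=\LL$. The multilinearity of the form $D\lambda$ gives the Leibniz rules for the $\ell_p$.

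Both sides of \eqref{eq:CE} are now derivations in $\alpha$, continuous for fixed $v_i$, so they agree for all $\alpha$. By the usual computation, $D^2a=0$ says that $\rho$ preserves the brackets, and then $D^2\lambda=0$ says that $\lambda$ kills the Jacobiators. These vanish because generators separate points.

Conversely, let $\LL$ be a projective $L_\infty$-algebroid. In \eqref{eq:CE}, each value of $D\alpha$ depends on finitely many values of $\alpha$. Hence $D$ is continuous.

(2) By \eqref{eq:hom}, a continuous map of graded $A$-algebras $C^*(\HH)\to C^*(\LL)\ho\Om n$ preserving $F^1$ is the pullback along a unique family of $A$-linear maps
\[
\phi_p\colon\Sym^p_A(\LL[1])\to\HH[1]\ho\Om n,\qquad p\geq1.
\]
It commutes with $D$ on $A$ if and only if $\rho\phi_1=\rho\otimes1$ and $\rho\phi_p=0$ for $p\geq2$. In that case the anchor terms in \eqref{eq:CE} cancel on a generator $\lambda$, and what remains is $\lambda$ applied to the equation for an $\infty$-morphism.
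\end{proof}

\subsection{Curved Tate algebras}

\begin{definition}
Let $B=C^*(\ft)$. A \emph{curved Tate algebra} $\fg$ over $B$ consists of a Tate module $\fn$, called its \emph{core}, and a continuous square-zero derivation $D$ of degree $1$ on
\[
C^*(\fg)=B\ho_A\hS(\fn)=\hS(\ft\oplus\fn)
\]
that extends the differential $D_B$ and preserves $F^1$. Thus $\LL_\fg=\ft\oplus\fn$ is a Tate algebroid with a strict morphism to $\ft$. Morphisms to or from $\fg$ are those of $\LL_\fg$. We write $\cT B$ for the resulting simplicial category, and $\cN B$ for the full subcategory of objects whose core is a discrete cofibrant $A$-module.
\end{definition}

The core is a subcomplex of $\LL_\fg$, so there is an exact triangle of Tate complexes
\begin{equation}\label{eq:triangle}
\fn\longrightarrow\LL_\fg\longrightarrow\ft\xrightarrow{\ \theta\ }\fn[1].
\end{equation}

To justify the name, we identify $\fg$ with the module $B\ho_A\fn=\Hom^c(\fn^\vee,B)$, filtered by the filtration of $B$. The elements of $C^*(\fg)$ are $B$-valued forms on $\fg[1]$. As in Lemma \ref{lem:dictionary}, the formula
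\[
(D\lambda)(v_1,\dots,v_p)=\delta_{p,1}\,D_B\big(\lambda(v_1)\big)\pm\lambda\big(\ell_p(v_1,\dots,v_p)\big),\qquad\lambda\in S^1(\fn),\ p\geq0,
\]
defines brackets on $\fg$. They make it a curved $L_\infty$-algebra over $B$ in the sense of \cite[Definition 3.1]{CCN}. The condition on $F^1$ says that $\ell_0\in F^1\fg$, and the class of $\ell_0$ in $\Gr^1\fg$ is $\pm\theta$.

Let $\fh=B\ho_A\fm$ be a second such algebra. We call a symmetric $B$-multilinear map $\fg[1]^{\times p}\to\fh[1]\ho\Om n$ \emph{continuous} if it comes from an element of $S^p(\fn)\ho_A\fh[1]\ho\Om n$. By \eqref{eq:hom}, $\Map_\ft(\fg,\fh)_n$ is the set of $\infty$-morphisms $\fg\rightsquigarrow\fh\ho\Om n$ with continuous components.

\begin{remark}\label{rem:norm}
Suppose that $B=\dR(A)$ and that the cores are discrete. Then the only topology on $\fg$ and $\fh$ is the Hodge topology, and $S^p(\fn)\ho_A\fh=\Hom_A(\Sym^p_A(\fn[1]),\fh)$. All filtered brackets and $\infty$-morphisms are therefore continuous. Hence $\cN{\dR(A)}$ is a full simplicial subcategory of the category $\mathbf{cLie}_{\dR(A)}$ of \cite[Section 3.3]{CCN}. Up to equivalence, it consists of the $\fg$ for which $\Gr^0\fg\otimes_A\Gr\dR(A)\to\Gr\fg$ is an equivalence. This is the homotopy transfer step at the end of the proof of \cite[Theorem 5.1]{CCN}, which uses no finiteness.
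\end{remark}

\begin{remark}\label{rem:extend}
For every Tate module $\fn$, the differential $D_B$ extends to a continuous derivation of $B\ho_A\hS(\fn)$ preserving $F^1$, not necessarily of square zero. For $\fn=A\ho W$ one can take $D_B\otimes1$. For a summand, one composes this derivation with the induced inclusion and retraction of algebras. The extensions form a torsor under the degree $1$ part of $\Hom^c(S^1(\fn),F^1)$.
\end{remark}

\section{Homotopy theory of curved Tate algebras}\label{sec:homotopy}

We now establish three tools: homotopy invariance of mapping spaces, homotopy transfer, and a factorization. Throughout, $\ft$ is a Tate algebroid and $B=C^*(\ft)$.

\subsection{Mapping spaces}

Let $\LL$ and $\HH$ be Tate algebroids over $\ft$. We call the pair $(\LL,\HH)$ \emph{admissible} if $\HH\to\ft$ is strict and there is a continuous map of graded $B$-algebras $\psi\colon C^*(\HH)\to C^*(\LL)$ preserving $F^1$. For $p\geq1$ and a complex of vector spaces $W$, we then put
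\[
K_p(W)=\ker\Big(\Hom^c\big(S^1(\HH),S^p(\LL)\ho W\big)\longrightarrow\Hom^c\big(S^1(\ft),S^p(\LL)\ho W\big)\Big).
\]

\begin{example}\label{ex:admissible}
Two kinds of admissible pairs will occur.
\begin{enumerate}
\item Let $\HH$ be a curved Tate algebra with core $\fm$, and let $\LL$ be arbitrary. Take $\psi=0$ on $S^1(\fm)$. Here $K_p(k)=\Hom^c(S^1(\fm),S^p(\LL))$.
\item Let $\ft=T_A$, let $\LL$ be discrete, and suppose that the anchor $\rho$ of $|\HH|$ is surjective. Since $\LL$ is projective, its anchor lifts to $|\HH|$, and this gives $\psi$. Here $K_p(k)=\Hom_A\big(\Sym_A^p(\LL[1]),\ker(\rho)[1]\big)$.
\end{enumerate}
\end{example}

\begin{lemma}\label{lem:simplicial}
Let $K$ be a dg-endofunctor of complexes of vector spaces. Let $K^j$ be the degree $j$ part of $K(\Om\bullet)$ and $Z^j\subseteq K^j$ the cycles. Then $K^j$ is contractible, $d\colon K^{j-1}\to Z^j$ is a Kan fibration, and $\pi_iZ^j\cong H^{j-i}K(k)$, naturally in $K$.
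\end{lemma}
\begin{proof}
Each simplicial vector space $\Omega^q[\Delta^\bullet]$ is contractible \cite[\S1]{BG}, and hence has a linear contraction. Additive functors preserve such contractions, so $K^j$ is contractible. Let $I^j\subseteq Z^j$ be the boundaries. Since $k\to\Om n$ is a homotopy equivalence, $Z^j/I^j$ is constant with value $H^jK(k)$. Thus $d$ is a surjective homomorphism followed by an inclusion of components, and so it is a Kan fibration. The long exact sequences give $\pi_0Z^j=H^jK(k)$, and $\pi_iZ^j=\pi_iI^j=\pi_{i-1}Z^{j-1}$ for $i\geq1$.
\end{proof}

The next proposition is a Goldman--Millson theorem, proved by the usual tower argument (cf.\ \cite{DR}).

\begin{proposition}\label{prop:GM}
If $(\LL,\HH)$ is admissible, then $\Map_\ft(\LL,\HH)$ is a Kan complex. Suppose that $(\LL',\HH')$ is admissible too, and that morphisms $\LL'\to\LL$ and $\HH\to\HH'$ over $\ft$ induce quasi-isomorphisms on all $K_p(k)$. Then $\Map_\ft(\LL,\HH)\to\Map_\ft(\LL',\HH')$ is a homotopy equivalence.
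\end{proposition}
\begin{proof}
Consider the continuous maps of graded $B$-algebras
\[
\phi\colon C^*(\HH)\to\big(C^*(\LL)/F^{p+1}\big)\ho\Om\bullet
\]
that preserve $F^1$. On generators, each can be written uniquely as $\psi+\kappa_1+\dots+\kappa_p$, with $\kappa_q\in K_q^0$. Let $M^p$ be the simplicial set of those that commute with $D$, and $\widetilde M^p$ that of those that commute with $D$ modulo $F^p$. Then $M^0$ is a point, $\Map_\ft(\LL,\HH)=\lim M^p$, and $\widetilde M^p\cong M^{p-1}\times K_p^0$.

For $\phi\in\widetilde M^p$, the defect $o(\phi)=D\phi-\phi D$ is a derivation along $\phi$ with values in $S^p(\LL)\ho\Om\bullet$. It vanishes on $B$. It also vanishes on $F^2$, since $F^1$ acts by zero on its target. Hence $o(\phi)\in K^1_p$, and it is a cycle because $Do(\phi)+o(\phi)D=0$. Adding $\kappa$ to $\kappa_p$ adds $d\kappa$ to $o(\phi)$. Up to a shear automorphism of its target, the map
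\[
\widetilde M^p\longrightarrow M^{p-1}\times Z^1_p,\qquad\phi\longmapsto(\phi\bmod F^p,\ o(\phi))
\]
is therefore $\mathrm{id}\times d$. By Lemma \ref{lem:simplicial} it is a Kan fibration. Its pullback along $0\in Z^1_p$ is $M^p\to M^{p-1}$. So the $M^p$ form a tower of Kan fibrations, which proves the first claim.

It also follows that $o\colon\widetilde M^p\to Z^1_p$ is a Kan fibration with fibre $M^p$, and that $\widetilde M^p\to M^{p-1}$ is a homotopy equivalence. These two maps do not depend on $\psi$ and are natural in the pair. By hypothesis and Lemma \ref{lem:simplicial}, the induced map on $Z^1_p$ is an equivalence. By induction, so is the map on each $M^p$, and hence the map on the limit.
\end{proof}

\begin{corollary}\label{cor:invariance}
\begin{enumerate}
\item If $\fh\in\cT B$, then $\Map_\ft(-,\fh)$ sends weak equivalences of Tate algebroids over $\ft$ to homotopy equivalences.
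\item Let $\LL$ be discrete and cofibrant as an $A$-module. Let $\HH\to\HH'$ be a morphism of Tate algebroids with surjective anchors, whose linear part is a quasi-isomorphism. Then $\Map(\LL,\HH)\to\Map(\LL,\HH')$ is a homotopy equivalence.
\item The category $\cT B$ is enriched in Kan complexes, and its equivalences are the weak equivalences.
\end{enumerate}
\end{corollary}
\begin{proof}
Completed tensor powers preserve the relation of homotopy. By symmetrization, so does $S^p$. Thus (1) follows from Example \ref{ex:admissible}(1). In (2), the kernels of the anchors are quasi-isomorphic and $\Sym^p_A(\LL[1])$ is cofibrant, so Example \ref{ex:admissible}(2) applies.

For (3), weak equivalences are equivalences by (1) and the Yoneda lemma. Conversely, a $1$-simplex of $\Map_\ft(\fg,\fh)$ induces a chain map $S^1(\LL_\fh)\to S^1(\LL_\fg)\ho\Om1$. Integrating over $\Delta^1$ shows that homotopic morphisms have homotopic linear parts. Equivalences are therefore weak equivalences.
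\end{proof}

\subsection{Homotopy transfer}

Homotopy transfer for curved algebras without Tate topologies can be found in \cite{Get} and \cite[Section 3.2]{CCN}. We need the following version.

\begin{proposition}\label{prop:transfer}
Let $\fg\in\cT B$ have core $\fn$, and let $i\colon\fn'\to\fn$ be a homotopy equivalence of Tate complexes. Then there is a weak equivalence $\fg'\to\fg$ in $\cT B$ such that $\fg'$ has core $\fn'$.
\end{proposition}
\begin{proof}
View $\theta$ as the component $\ft\to\fn$ of the differential of $\LL_\fg$. Choose a cycle $\theta'\colon\ft\to\fn'$ of degree $1$ and a map $\eta\colon\ft\to\fn$ with $i\theta'-\theta=d\eta-\eta d$. Twist the differential of $\ft\oplus\fn'$ by $\theta'$. Then $(t,v)\mapsto(t,iv+\eta t)$ is a chain map to $\LL_\fg$, and it is a homotopy equivalence by \eqref{eq:triangle}.

Using Remark \ref{rem:extend}, choose a derivation $D'$ of $\hS(\ft\oplus\fn')$ extending $D_B$ and a $B$-algebra map $\phi\colon C^*(\fg)\to\hS(\ft\oplus\fn')$ with these linear parts. Put
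\[
\alpha=D'^2,\qquad\beta=D'\phi-\phi D.
\]
These are derivations, the second along $\phi$. They vanish on $B$ and send generators into $F^2$.

Suppose that they send generators into $F^p$ for some $p\geq2$. Modulo $F^{p+1}$ they define elements
\[
\bar\alpha\in E'=\Hom^c\big(S^1(\fn'),S^p(\ft\oplus\fn')\big),\qquad\bar\beta\in E=\Hom^c\big(S^1(\fn),S^p(\ft\oplus\fn')\big).
\]
The identities $D'\alpha=\alpha D'$ and $D'\beta+\beta D=\alpha\phi$ give $d\bar\alpha=0$ and $d\bar\beta=i_*\bar\alpha$. If we add $\delta\in E'$ to $D'$ and $\kappa\in E$ to $\phi$ on generators, then $(\bar\alpha,\bar\beta)$ changes by $(d\delta,\,i_*\delta+d\kappa)$. The cone of $i_*\colon E'\to E$ is acyclic, so we can make both elements vanish. The successive corrections converge, and in the limit $\alpha=\beta=0$.
\end{proof}

\subsection{Replacing an algebroid by a curved algebra}

The next construction takes the place of the jet constructions of \cite{GG}, \cite[Section 6.1]{CCN} and \cite{CJ}. It adapts the exponential $e^{[D,\iota]}$ that is used to define cylinders in rational homotopy theory \cite{Hal}.

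\begin{proposition}\label{prop:factor}
For every morphism of Tate algebroids $f\colon\LL\to\ft$, there are a curved Tate algebra $\fg$ over $B$ and a weak equivalence $\LL\to\LL_\fg$ over $\ft$.
\end{proposition}
\begin{proof}
\emph{A contractible factor.} Choose a Tate vector space $W$ and a split surjection of Tate modules $\pi\colon A\ho W\to\ft$. Let $\Lambda=\prod_j\Lambda^j$ be the completed symmetric $k$-algebra on $W^\vee\oplus W^\vee[-1]$, where $j$ is the word length. Give it the differential that maps the first summand identically onto the second. Put $R=C^*(\LL)\ho_k\Lambda$, filtered by total word length. As a complex,
\begin{equation}\label{eq:gr1}
\Gr^1R=S^1(\LL)\oplus\big(A\ho W^\vee\oplus A\ho W^\vee[-1]\big),
\end{equation}
and the term in brackets is contractible. The augmentation $\epsilon\colon R\to C^*(\LL)$ is therefore a homotopy equivalence on $\Gr^1$.

\emph{A new $B$-algebra structure.} Let $\iota$ be the continuous derivation of degree $-1$ on $B\ho_k\Lambda$ that vanishes on $A$ and on $\Lambda$, and is given on $S^1(\ft)=\ft^\vee[-1]$ by $\pi^\vee\colon\ft^\vee\to A\ho W^\vee$. The derivation $\xi=D\iota+\iota D$ commutes with $D$ and maps $B\ho\Lambda^j$ to $B\ho\Lambda^{j+1}$. Hence $e^\xi$ is a continuous cdga automorphism. Define
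\[
\sigma=(f^*\otimes1)\circ e^\xi|_B\colon B\longrightarrow R.
\]
This is a continuous map of cdgas with $\epsilon\sigma=f^*$. In particular it preserves $F^1$ and induces the identity on $\Gr^0=A$.

Let $\tau\in S^1(\ft)$. Then $\xi^j\tau\in F^2$ for $j\geq2$. Modulo $B\ho W^\vee$, the element $\xi\tau=D\iota\tau+\iota D\tau$ equals $\pm\pi^\vee\tau\in A\ho W^\vee[-1]$. So the last component of $\Gr^1\sigma$ in \eqref{eq:gr1} is $\pm\pi^\vee$, which is split injective. It follows that $\Gr^1\sigma$ is split injective, and we can write
\[
\Gr^1R\cong S^1(\ft)\oplus S^1(\fn)
\]
for a Tate module $\fn$.

\emph{New coordinates.} From now on, let $A$ act on $R$ through $\sigma$. This does not change its action on $\Gr R$. We claim that the inclusion $S^1(\fn)\to\Gr^1R$ has a continuous $A$-linear lift to $F^1R$. Write $S^1(\fn)$ as a summand of some $A\ho W'$. The map $W'\to\Gr^1R$ lifts continuously and $k$-linearly to $F^1R$, since $R$ is the product of its graded pieces. Extend this lift $A$-linearly to $A\ho W'$ and restrict it to $S^1(\fn)$.

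Together with $\sigma$, the lift defines a continuous filtered algebra map
\[
\Phi\colon B\ho_A\hS(\fn)\longrightarrow R.
\]
It is a topological isomorphism on $\Gr^0$ and $\Gr^1$, and hence on every $\Gr^p$. So $\Phi=(\Gr\Phi)(1+\nu)$, where $\nu$ is continuous and raises the filtration. The series $\sum_j(-\nu)^j$ is finite modulo each $F^p$, so $\Phi$ has a continuous inverse.

Transporting the differential of $R$ along $\Phi$ gives a curved Tate algebra $\fg$ with core $\fn$. The $B$-algebra map $\epsilon\Phi$ is the required weak equivalence.
\end{proof}

\section{The equivalence between Lie algebroids and curved algebras}\label{sec:main}

We can now prove the main theorems. We use the following facts from \cite[Theorems 3.1 and 3.3, Section 5]{NuiH}; see also \cite[Section 4.2]{CCN}. They require no finiteness hypothesis on $A$.
\begin{itemize}
\item Every $L_\infty$-algebroid receives a strict surjective quasi-isomorphism from one that is cofibrant as an $A$-module. We call this a \emph{resolution}.
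\item The localization $\Lie$ of $L_\infty$-algebroids at the quasi-isomorphisms is presented by a simplicial category. Its objects are the $L_\infty$-algebroids that are cofibrant as $A$-modules and have surjective anchor. Its mapping spaces consist of the $\infty$-morphisms $\LL\rightsquigarrow\HH\boxtimes\Om\bullet$.
\item An $\infty$-quasi-isomorphism whose source is cofibrant as an $A$-module induces an equivalence in this localization.
\end{itemize}
By Lemma \ref{lem:dictionary}, this model of $\Lie$ is a full simplicial subcategory of the category of Tate algebroids.

\subsection{The functor $\curv$ and proof of the main theorem}

\begin{theorem}\label{thm:main}
For every $A$ satisfying \eqref{eq:standing}, there is an adjunction
\[
\curv\colon\Lie\rightleftarrows\cT{\dR(A)}\colon U,
\]
where $U(\fg)\simeq|\LL_\fg|$. The left adjoint $\curv$ is fully faithful. Its essential image consists of the $\fg$ for which $\LL_\fg$, the fibre of $\theta\colon T_A\to\fn[1]$, is essentially discrete.
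\end{theorem}
\begin{proof}
Let $\mathbf M$ be the simplicial category whose objects are those of $\Lie$ together with those of $\cT{\dR(A)}$. Its mapping spaces are those of Tate algebroids, except that there are no maps from an object of the second kind to one of the first. By Example \ref{ex:admissible} and Proposition \ref{prop:GM}, all these mapping spaces are Kan complexes.

For $\LL\in\Lie$, Proposition \ref{prop:factor} gives a weak equivalence $\LL\to\curv(\LL)$ to a curved Tate algebra. By Corollary \ref{cor:invariance}(1), for every curved Tate algebra $\fh$ we have
\[
\Map(\curv(\LL),\fh)\xrightarrow{\ \sim\ }\Map(\LL,\fh).
\]
Next, choose a resolution $U(\fh)\to|\LL_\fh|$. Its source has surjective anchor, so it lies in $\Lie$. By Lemma \ref{lem:dictionary}, the resolution is a morphism $U(\fh)\to\fh$ in $\mathbf M$. By Corollary \ref{cor:invariance}(2), for every $\LL\in\Lie$ we have
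\[
\Map(\LL,U(\fh))\xrightarrow{\ \sim\ }\Map(\LL,\fh).
\]
Thus $\cT{\dR(A)}$ is reflective in $\mathbf M$ and $\Lie$ is coreflective \cite[Proposition 5.2.7.8]{HTT}. The reflection and the coreflection restrict to adjoint functors $\curv$ and $U$.

For $\HH\in\Lie$, the linear part of $\HH\to\curv(\HH)$ is in particular a quasi-isomorphism, and both anchors are surjective. By Corollary \ref{cor:invariance}(2), this morphism also exhibits $\HH$ as the coreflection of $\curv(\HH)$. The unit is therefore an equivalence, and $\curv$ is fully faithful.

If $\fg\simeq\curv(\LL)$, then $\LL_\fg\simeq\LL$ by Corollary \ref{cor:invariance}(3), so $\LL_\fg$ is essentially discrete. Conversely, let $\LL_\fg\to P$ be a homotopy equivalence to a cofibrant module. The composite $U(\fg)\to\LL_\fg\to P$ is a quasi-isomorphism of cofibrant modules, hence a homotopy equivalence. So $U(\fg)\to\fg$ is a weak equivalence of Tate algebroids. By Corollary \ref{cor:invariance}(1), it exhibits $\fg$ as $\curv(U(\fg))$.
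\end{proof}

\begin{remark}
Under the hypotheses of \cite[Theorem 5.1]{CCN}, the module $T_A$ is discrete and projective. A splitting $\LL\cong T_A\oplus\fn$ then makes $\LL$ itself a curved algebra $\dR(A)\ho_A\fn$, which we may take as $\curv(\LL)$. This recovers the functor constructed there.
\end{remark}

\subsection{The range of the normalized equivalence}

\begin{theorem}\label{thm:sharp}
The following are equivalent.
\begin{enumerate}
\item The cotangent complex $\mathbb L_A$ is perfect.
\item The functor $\curv$ and the inclusion of $\cN{\dR(A)}$ have the same essential image.
\item There exists an equivalence of $\infty$-categories $\Lie\simeq\cN{\dR(A)}$.
\item The $\infty$-category $\cN{\dR(A)}$ has an initial object.
\end{enumerate}
If these conditions fail, the two essential images in (2) are disjoint.
\end{theorem}
\begin{proof}
By Proposition \ref{prop:transfer} and Corollary \ref{cor:invariance}(3), $\fg$ is equivalent to an object of $\cN{\dR(A)}$ if and only if its core $\fn$ is essentially discrete. If two terms of the triangle $\fn\to\LL_\fg\to T_A$ are essentially discrete, then so is the third. Theorem \ref{thm:main} and Lemma \ref{lem:perfect} now give (1)$\Rightarrow$(2) and the last assertion.

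The implication (2)$\Rightarrow$(3) is clear. The zero algebroid is initial in $\Lie$, so (3) implies (4).

Assume (4). Let $\fg$ be an initial object, with core $\fn$, and put $C=C^*(\fg)$. For $j\in\mathbb Z$, let $\mathfrak a_j$ be the abelian algebra with $C^*(\mathfrak a_j)=\dR(A)[[y]]$, where $y$ has degree $j$ and $Dy=0$. Its core is free of rank one, so it is normalized. The space $\Map(\fg,\mathfrak a_j)$ consists of the cycles of degree $j$ in $F^1C\ho\Om\bullet$. It is connected, so $H^j(F^1C)=0$ by Lemma \ref{lem:simplicial}. Thus $C\to A$ is a surjective quasi-isomorphism of cdgas.

Let $q\colon A'\to A$ be a cofibrant replacement, and lift it to a cdga map $s\colon A'\to C$. The component of $s$ in $S^1(\LL_\fg)$ is a derivation $h$ along $q$. The component of the equation $Ds=sd$ in $S^1(\LL_\fg)$ reads
\[
d_{\dR}\,q(a)=h(da)-d\,h(a).
\]
Hence $h$ gives a null-homotopy of the composite
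\[
A\otimes_{A'}\Omega^1_{A'}[-1]\longrightarrow\Omega^1_A[-1]\longrightarrow S^1(\LL_\fg).
\]
The first map is a homotopy equivalence by \eqref{eq:standing}, so the second is null-homotopic. Now dualize \eqref{eq:triangle} to obtain the exact triangle
\[
\fn^\vee[-2]\xrightarrow{\ \theta^\vee\ }\Omega^1_A[-1]\longrightarrow S^1(\LL_\fg).
\]
It shows that $\theta^\vee$ has a section up to homotopy. Since $\fn$ is cofibrant, $\theta^\vee$ factors through a perfect module by Lemma \ref{lem:perfect}. Therefore $\Omega^1_A$ is perfect, which is (1).
\end{proof}

\subsection{A relative version}

\begin{theorem}\label{thm:relative}
Let $\ft$ be any Tate algebroid and $B=C^*(\ft)$. There is a fully faithful functor $\Lie_{/|\ft|}\to\cT B$, whose essential image consists of the $\fg$ with $\LL_\fg$ essentially discrete. If $\ft$ is essentially discrete, it induces an equivalence $\Lie_{/|\ft|}\simeq\cN B$.
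\end{theorem}
\begin{proof}
By Proposition \ref{prop:factor}, there is a weak equivalence $e\colon\ft\to\ft'$ with $\ft'\in\cT{\dR(A)}$. Put $B'=C^*(\ft')$. We construct equivalences
\begin{equation}\label{eq:zigzag}
\cT B\xleftarrow{\ \sim\ }\cT{B'}\xrightarrow{\ \sim\ }\big(\cT{\dR(A)}\big)_{/\ft'}
\end{equation}
that preserve $\LL_\fg$ up to homotopy equivalence.

\emph{The left functor} is base change, given by $C^*(e^*\fh)=B\ho_{B'}C^*(\fh)$. It preserves cores, so the projection $e^*\fh\to\fh$ is a weak equivalence of Tate algebroids by \eqref{eq:triangle}. By Corollary \ref{cor:invariance}(1),
\[
\Map_{\ft'}(\fg,\fh)\xrightarrow{\ \sim\ }\Map_{\ft'}(e^*\fg,\fh)=\Map_\ft(e^*\fg,e^*\fh).
\]
For $\fg\in\cT B$, apply Proposition \ref{prop:factor} to $\LL_\fg\to\ft'$. This gives a weak equivalence $\fg\to\fh$ with $\fh\in\cT{B'}$. The induced map $\fg\to e^*\fh$ is a weak equivalence by two-out-of-three. So $e^*$ is an equivalence.

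\emph{The right functor} regards a curved Tate algebra $\fh$ over $B'$, with core $\fm$, as one over $\dR(A)$ with a map to $\ft'$. The space $\Map_{\ft'}(\fg,\fh)$ is a strict fibre of $\Map(\fg,\fh)\to\Map(\fg,\ft')$. Mapping spaces in the slice are the corresponding homotopy fibres. For full faithfulness it is therefore enough to show that this map is a Kan fibration \cite[Tag 01ZT]{Ker}.

A horn lifting problem makes $C^*(\fg)\ho\Om n$ a $B'$-cdga and gives a $B'$-cdga map $C^*(\fh)\to C^*(\fg)\ho\Omega[\Lambda^n_i]$. The restriction $\Om n\to\Omega[\Lambda^n_i]$ is surjective with contractible kernel $J$. Lift the given map on $S^1(\fm)$, to obtain a map $\phi$ of graded $B'$-algebras. The defect $D\phi-\phi D$ takes values in $F^1\ho J$. If it takes values in $F^p\ho J$, then its leading term is a cycle in the contractible complex $\Hom^c(S^1(\fm),S^p(\LL_\fg)\ho J)$. As in Proposition \ref{prop:GM}, we remove it by changing $\phi$ in $F^p\ho J$. The limit of these corrections solves the lifting problem.

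The right functor is essentially surjective by Proposition \ref{prop:factor} and Corollary \ref{cor:invariance}(3). This establishes \eqref{eq:zigzag}.

By Theorem \ref{thm:main}, $\Lie_{/U(\ft')}$ is equivalent to the full subcategory of the last term of \eqref{eq:zigzag} on the objects with $\LL_\fg$ essentially discrete. Composing a resolution of $|\ft|$ with $e$ gives an $\infty$-quasi-isomorphism to $|\ft'|$, so $U(\ft')\simeq|\ft|$. This proves the first claim. The second follows from \eqref{eq:triangle} and Proposition \ref{prop:transfer}.
\end{proof}

For example, if $R\to A$ is a cofibration, one can take for $\ft$ the Tate algebroid $(\Omega^1_{A/R})^\vee$ of $R$-linear derivations. Then $B$ is the relative de Rham algebra.

\section{Examples and applications}\label{sec:examples}

We first make $\curv$ explicit over a quasi-free base. We then apply Theorem \ref{thm:sharp} to some familiar algebras, and finally prove Theorem \ref{i:plain}.

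\subsection{An explicit model for $\curv$}\label{sec:explicit}

Suppose that $A$ is free as a graded algebra on generators $x_i$, so that $T_A=\prod_iA\partial_i$. In Proposition \ref{prop:factor}, take $\ft=T_A$, $W=\prod_ik\partial_i$ and $\pi=\mathrm{id}$. Then $\Lambda$ has generators $u_i$ and $du_i$, and $\xi(x_i)=u_i$. So $\sigma$ is Taylor expansion:
\[
R=C^*(\LL)[[u_i,du_i]],\qquad\sigma(a)=a(x+u)\quad\text{for }a\in A.
\]
The last component of $\Gr^1\sigma$ in \eqref{eq:gr1} is now invertible, so the other two summands form a complement. As a graded module, we obtain
\begin{equation}\label{eq:explicit}
\curv(\LL)=\dR(A)\ho_A\big(\LL\oplus T_A[-1]\big).
\end{equation}
For $A=k[x_1,x_2,\dots]$ and $\LL=0$, we find $Du_i=\sigma(d_{\dR}x_i)$. The curvature is thus the infinite sum from the introduction.

\subsection{Singular varieties and fields}

\begin{corollary}
\begin{enumerate}
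\item Let $A$ be a cofibrant model of an algebra $R$ that is essentially of finite type over $k$. Then $\Lie\simeq\cN{\dR(A)}$ if and only if $R$ is a local complete intersection.
\item Let $A$ be a field extension of $k$. Then $\Lie\simeq\cN{\dR(A)}$ if and only if $A$ has finite transcendence degree.
\end{enumerate}
In both cases, Theorem \ref{thm:main} applies without restriction.
\end{corollary}
\begin{proof}
Apply Theorem \ref{thm:sharp}. A local complete intersection essentially of finite type has perfect cotangent complex. Conversely, if $\mathbb L_R$ has finite flat dimension, then $R$ is a local complete intersection \cite{AH,Avr}. In (2), the dimension of $\Omega^1_A$ is the transcendence degree.
\end{proof}

\subsection{Forgetting the topology}

Assume now that $A$ is quasi-free on countably many generators of nonpositive degree, including a generator $x$ of degree $0$ and a generator $y$ of degree $-2$. Every countably generated $k$-algebra has such a model: take a countable cofibrant model and adjoin two acyclic pairs of generators.

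Put $B=\dR(A)$. We regard the algebras \eqref{eq:explicit}, for $\LL\in\Lie$, merely as curved $L_\infty$-algebras over the filtered cdga $B$. Let $\mathbf P$ be the simplicial category with these objects, whose $n$-simplices are \emph{all} $\infty$-morphisms
\[
\fg\rightsquigarrow\fh\otimes_F\Om n,\qquad\text{where }\fh\otimes_FW=\lim_q\,(\fh/F^q\fh)\otimes_kW .
\]
These are the mapping spaces of \cite[Section 3.3]{CCN}.

\begin{theorem}\label{thm:plain}
The category $\mathbf P$ is enriched in Kan complexes, and $\curv$ induces an equivalence $\Lie\simeq\mathbf P$.
\end{theorem}

The proof rests on the classical fact that free modules over a polynomial ring are slender (see e.g.\ \cite{Lady}). We include the argument.

\begin{lemma}\label{lem:slender}
Let $N$ be a free $k[x]$-module. Every $k[x]$-linear map $f\colon\prod_{i\geq1}M_i\to N$ vanishes on $\prod_{i\geq j}M_i$ for some $j$.
\end{lemma}
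\begin{proof}
Write $N=N_0[x]$. If the claim fails, choose $m_j\in\prod_{i\geq j}M_i$ with $f(m_j)\neq0$, and integers $r_j\ge0$ with $r_{j+1}>r_j+\deg_xf(m_j)$. The sum $m=\sum_jx^{r_j}m_j$ is finite in each coordinate. For every $J$,
\[
f(m)\equiv\sum_{j\leq J}x^{r_j}f(m_j)\pmod{x^{r_{J+1}}}.
\]
So $\deg_xf(m)\geq r_J$ for all $J$, which is impossible.
\end{proof}

\begin{lemma}\label{lem:automatic}
Let $\fg$ and $\fh$ be objects of $\mathbf P$. Every filtered symmetric $B$-multilinear map $\phi\colon\fg[1]^{\times p}\to\fh[1]\ho\Om n$ is continuous.
\end{lemma}
\begin{proof}
Let $\mathcal N$ be the class of topological summands of products of free $A$-modules. It contains $\fh[1]\ho\Om n$. A free $A$-module is free over $k[x]$ in each degree. Applying Lemma \ref{lem:slender} degree by degree gives:
\begin{itemize}
\item[$(*)$] An $A$-linear map from a countable product to a module in $\mathcal N$ is zero if it vanishes on the direct sum.
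\end{itemize}

Let $N$ be free and let $f\colon T_A\to N$ be $A$-linear. Each $\partial_i$ has nonnegative degree, so some multiple $y^{a_i}\partial_i$ has degree $0$ or $1$. Lemma \ref{lem:slender} in these two degrees shows that $y^{a_i}f(\partial_i)=0$ for almost all $i$. Hence $f(\partial_i)=0$ for almost all $i$, and $f$ is continuous by $(*)$.

For $\fn=\LL\oplus T_A[-1]$, it follows that $\Hom_A(\fn,N)=\fn^\vee\ho_AN$ when $N$ is free, and hence for all $N\in\mathcal N$. This module lies in $\mathcal N$ again. By induction on $p$,
\[
\Hom_A(\fn^{\otimes p},N)=(\fn^\vee)^{\ho p}\ho_AN .
\]
So there is a continuous map $\phi'$ that agrees with $\phi$ on arguments in $\fn[1]$, and hence on arguments in the $B$-submodule generated by $\fn[1]$.

It remains to see that a filtered $B$-linear map $\fg\to\fh\ho\Om n$ that vanishes on $\fn$ is zero. Applying this to one variable at a time then gives $\phi=\phi'$. We have
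\[
\fg=\prod_q\Big(S^q(T_A)\otimes_A\LL\ \oplus\ \prod_iS^q(T_A)\,\partial_i[-1]\Big).
\]
Such a map vanishes on the $q$-th factor by $(*)$. Since it is filtered, it vanishes on the product.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plain}]
The natural map $\fh\otimes_FW\to\fh\ho W$ is injective. By Lemma \ref{lem:automatic}, we therefore have inclusions $\Map_{\mathbf P}(\fg,\fh)\subseteq\Map(\fg,\fh)$, compatible with composition. By Theorem \ref{thm:main}, it suffices to show that these are homotopy equivalences of Kan complexes.

We return to the proof of Proposition \ref{prop:GM}, with $\psi$ as in Example \ref{ex:admissible}(1). An element of $K_p(W)$ is a family of continuous maps $\fg[1]^{\times r}\to\fh[1]\ho W$, for $0\leq r\leq p$, that raise the form degree by exactly $p-r$. Let $K'_p(W)$ consist of the families with values in $\fh[1]\otimes_FW$. The differential of $K_p(W)$ is given by $d_W$ and by composition with homogeneous components of $\ell_0$ and $\ell_1$. So $K'_p$ is a dg-subfunctor of $K_p$, and $K'_p(k)=K_p(k)$.

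A simplex $(\kappa_p)_{p\geq1}$ lies in $\Map_{\mathbf P}(\fg,\fh)$ exactly when $\kappa_p\in K'_p(\Om\bullet)$ for every $p$. Suppose that this holds for $\kappa_1,\dots,\kappa_p$. The defect $o(\phi)$ is a homogeneous component of the equation for an $\infty$-morphism. It is thus a finite sum of composites of the $\kappa_q$ with homogeneous components of the brackets, and so it lies in $K'_p(\Om\bullet)$.

The construction in Proposition \ref{prop:GM} therefore restricts to a tower of Kan fibrations with limit $\Map_{\mathbf P}(\fg,\fh)$, in which $K'_p$ replaces $K_p$. By Lemma \ref{lem:simplicial} and the equality $K'_p(k)=K_p(k)$, the inclusion is an equivalence on each $Z^1_p$. The same induction shows that it is an equivalence at each stage of the tower, and hence in the limit.
\end{proof}

\end{document}
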